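\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\var}[1]{{\updownarrow}#1{\updownarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2}}

\title{Stochastic variational inequalities with oblique subgradients:\\
arbitrary convex potentials and the exact condition for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
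\maketitle

\begin{abstract}
We consider the equation
\[
dX_t+H(X_t)\partial\varphi(X_t)(dt)\ni f(t,X_t)\,dt+g(t,X_t)\,dB_t,\qquad X_0=x_0\in\overline{\Dom(\varphi)},
\]
where $H$ is a Lipschitz field of symmetric, uniformly elliptic matrices and $|f|+|g|^2$ grows at most linearly. A global weak solution is shown to exist for every l.s.c.\ convex function $\varphi$ whose domain has an interior point. For locally Lipschitz $f$ and $g$, the solution is strong and unique if $\nabla H$ has an Osgood modulus of continuity. This condition is exact: for every concave modulus which violates it, we construct an equation with two strong solutions. Global existence rests on a deterministic bound for the length of perturbed descent sequences of a convex function.
\end{abstract}

\section{Introduction}

Diffusions with normal reflection in an arbitrary convex domain were constructed by Tanaka \cite{Ta}. R\u{a}\c{s}canu \cite{Ra} and C\'epa \cite{Ce} replaced the normal cone by a maximal monotone operator. Their only geometric assumption is that the domain has an interior point; a notion of solution which dispenses with it was recently given in \cite{GPS}. Oblique reflection destroys monotonicity, and the results of Lions and Sznitman \cite{LS}, Costantini \cite{Co} and Dupuis and Ishii \cite{DI} place restrictions on the domain and on the directions. Bass and Burdzy \cite{BB} showed that pathwise uniqueness may fail even in a quadrant with a constant direction on each side.

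Gassous, R\u{a}\c{s}canu and Rotenstein \cite{GRR} joined the two lines of work in the stochastic variational inequality (SVI)
\begin{equation}\label{svi}
\left\{\begin{array}{l}
dX_t+H(X_t)\partial\varphi(X_t)(dt)\ni f(t,X_t)\,dt+g(t,X_t)\,dB_t,\quad t>0,\\[2pt]
X_0=x_0,
\end{array}\right.
\end{equation}
with $H$ symmetric and uniformly elliptic. They obtained a unique strong solution when $H\in C_b^2$, the coefficients $f,g$ are bounded and Lipschitz in $x$, and $\varphi$ satisfies three conditions: its domain is closed; every point of the domain is at a bounded distance from an interior ball of fixed radius; and $|\varphi(x)-\varphi(y)|\le L+L|x-y|$ on the domain. These conditions exclude $\varphi(x)=|x|^2$, all logarithmic barriers, and the indicators of some convex sets. Later papers treat non-convex domains \cite{RR,BMPR}, backward equations \cite{GRR2,CR} and McKean--Vlasov equations \cite{WHY}. To our knowledge, two questions about \eqref{svi} itself have remained unanswered. Can $\varphi$ be as general as it is for $H=I$? Is it enough for $H$ to be Lipschitz?

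We answer both.
\begin{itemize}
\item All three conditions on $\varphi$ can be removed. If $\Dom(\varphi)$ has an interior point, $H$ is Lipschitz and $|f|+|g|^2$ grows at most linearly, then a global weak solution exists (Theorem~\ref{weak}). The growth exponent for $g$ is optimal, and the statement is false for general maximal monotone operators (Remark~\ref{sharp}).
\item Lipschitz continuity of $H$ does not give uniqueness, and neither does $H\in C^{1,\beta}$ for any $\beta<1$. Uniqueness holds for all equations in which $\nabla H$ has a given concave modulus $\omega$ if and only if $\int_0^1dr/\omega(r)=\infty$ (Theorems~\ref{strong} and~\ref{counter}).
\end{itemize}

The main difficulty in the first result is explosion. At large scales $H$ may oscillate freely, so no fixed quadratic form is a Lyapunov function, while $\varphi(X_t)$ is not controlled under the noise. We use instead a length bound for descent sequences (Theorem~\ref{descent}). It is related to the rectifiability of steepest descent and self-contracted curves, due to Manselli and Pucci \cite{MP}, Daniilidis, David, Durand-Cartagena and Lemenant \cite{DDDL}, and Stepanov and Teplitskaya \cite{ST}. The new features are that the direction of descent is arbitrary within an angle, and that errors may move the sequence uphill. Our induction on sets of normals is in the spirit of \cite{ST} and of the oscillation inequality of Bernard and El Kharroubi \cite{BK}. For uniqueness we start from the idea, used in \cite{LS,GRR}, of measuring the difference of two solutions in a variable metric. We mollify the metric at a variable scale, as is done for test functions in oblique derivative problems \cite{Ba}.

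Section~2 contains the hypotheses on $\varphi$ and $H$ and the deterministic statements. Existence, uniqueness and their optimality are the subject of Section~3. The proofs of the two main estimates are collected in the Annex.

\section{The Skorohod problem with oblique subgradients}

\subsection{Notations. Hypotheses}

Throughout the paper we assume:
\begin{itemize}
\item[(H1)] $\varphi:\R^d\to\,]-\infty,+\infty]$ is convex and l.s.c., and $\operatorname{int}\Dom(\varphi)\neq\emptyset$.
\item[(H2)] $H(x)$ is a symmetric $d\times d$ matrix, and for some $b,c\ge1$,
\[
c^{-1}I\le H(x)\le cI,\qquad |H(x)-H(y)|\le b|x-y|\qquad(x,y\in\R^d).
\]
\end{itemize}
We put $D=\overline{\Dom(\varphi)}$ and $Q(x)=H(x)^{-1}$; the map $Q$ is also Lipschitz. The total variation of $k$ on an interval $I$ is $\var{k}_I$, and $\var{k}_t=\var{k}_{[0,t]}$. The letter $C$ denotes constants which may change from line to line.

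\begin{definition}
Let $x,k$ be continuous, with $x$ valued in $D$, $k$ of locally bounded variation and $\varphi(x)$ locally integrable. We write $dk\in\partial\varphi(x)(dt)$ if, for all $s\le t$ and all continuous $y$,
\begin{equation}\label{vi}
\int_s^t\ip{y(r)-x(r)}{dk(r)}+\int_s^t\varphi(x(r))\,dr\le\int_s^t\varphi(y(r))\,dr .
\end{equation}
\end{definition}

For two such pairs, \eqref{vi} shows that $\ip{x-\hat x}{dk-d\hat k}$ is a nonnegative measure.

In the existence proof we translate the origin and subtract an affine function from $\varphi$, so that
\begin{equation}\label{norm}
0=\varphi(0)\le\varphi,\qquad \varphi\le1\ \text{ on }\overline B(0,r_0),\qquad 0<r_0\le1 .
\end{equation}
This adds to the drift a term $H(x)u$ with $u$ constant, which affects none of our hypotheses. Taking the supremum in \eqref{vi} over $|y|\le r_0$ gives
\begin{equation}\label{varb}
r_0\var{k}_{[s,t]}\le\int_s^t\ip{x(r)}{dk(r)}+(t-s).
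\end{equation}

We use the following result of \cite{Ce} (see also \cite[Chapter~4]{PR}). Under (H1), if $x_0\in D$ and $m$ is continuous with $m(0)=0$, then the problem
\[
x+k=x_0+m,\qquad k(0)=0,\qquad dk\in\partial\varphi(x)(dt)
\]
has a unique solution, and the map $(x_0,m)\mapsto x$ is continuous for locally uniform convergence. The change of variables $x=H_0^{1/2}\tilde x$ extends this to $x+H_0k=x_0+m$, for any constant symmetric positive definite $H_0$.

\subsection{Deterministic estimates}

The first estimate is local in space.

\begin{lemma}\label{local}
Assume \eqref{norm}. There are $\theta_0,C>0$, depending only on $b,c,r_0$, such that for all $R\ge1$ and $0<\delta\le\theta_0/R$ one can find $\eta>0$ with the following property. Suppose that, on $[s,t]$,
\[
dx+H(\bar x)\,dk=dm,\qquad dk\in\partial\varphi(x)(dr),\qquad |x|\le R,\qquad|\bar x-x|\le\delta,
\]
where $m$ is continuous and $\bar x$ is measurable. If $t-s+\sup_{[s,t]}|m-m(s)|\le\eta$, then
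\[
\sup_{[s,t]}|x-x(s)|<\delta,\qquad \var{k}_{[s,t]}\le CR\delta .
\]
\end{lemma}

\begin{proof}
Take $\eta\le\delta^2$. Replace $t$ by the first time at which $|x-x(s)|=\delta$, if there is one. Put $V=\var{k}_{[s,t]}$ and $H_0=H(x(s))$, so that $|H(\bar x)-H_0|\le2b\delta$. By \eqref{varb} and the equation,
\[
r_0V\le R|k(t)-k(s)|+\delta V+\eta,\qquad |k(t)-k(s)|\le c(2\delta+2b\delta V).
\]
For small $\theta_0$ this yields $V\le CR\delta\le C\theta_0$.

Let $\zeta=x-x(s)-m+m(s)$ and $y=(1-\delta^2/R)x(s)$. Then $|\zeta|\le2\delta$ and $|\zeta-(x-y)|\le2\delta^2$. The point $y$ lies in $(1-\delta^2/R)(D\cap\overline B(0,R))$, a compact subset of $\operatorname{int}\Dom(\varphi)$ on which $\varphi$ has a finite bound $C_{R,\delta}$. Since $d\zeta=-H(\bar x)dk$, \eqref{vi} gives
\[
\tfrac12\ip{H_0^{-1}\zeta(t)}{\zeta(t)}\le-\int_s^t\ip{x-y}{dk}+C\delta^2V\le\eta\, C_{R,\delta}+C\theta_0\delta^2 .
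\]
Choosing $\theta_0$ and then $\eta$ small, we get $|\zeta(t)|\le\delta/2$ and $|x(t)-x(s)|<\delta$. In particular, $t$ was not replaced.
\end{proof}

The second estimate is global, and its constant does not depend on $\varphi$. It is proved in Annex~\ref{A1}.

\begin{theorem}\label{descent}
For $d\ge1$ and $0<\kappa\le1$ there is a constant $C(d,\kappa)$ with the following property. Let $\varphi$ be convex and l.s.c.\ on $\R^d$. Suppose that $x_0\in\R^d$, $x_1,\dots,x_n\in\Dom(\varphi)$ and $e_1,\dots,e_n\ge0$ satisfy
\[
\kappa|x_i-x_{i-1}|\le\dist\big(x_{i-1},\{\varphi\le\varphi(x_i)\}\big)+e_i,\qquad1\le i\le n .
\]
Then, for every $z$ with $\varphi(z)\le\min_{i\ge1}\varphi(x_i)$,
\[
\sum_{i=1}^n|x_i-x_{i-1}|\le C(d,\kappa)\Big(|x_0-z|+\sum_{i=1}^ne_i\Big).
\]
\end{theorem}

\begin{remark}
The implicit scheme $x_{i-1}-x_i\in H_i\partial\varphi(x_i)$, with $c^{-1}I\le H_i\le cI$, satisfies the hypothesis with $\kappa=c^{-2}$ and $e_i=0$. So its iterates have finite length whenever $\varphi$ has a minimizer. Unlike the quasi-Fej\'er approach of \cite{CV}, this requires no control on the variation of the matrices $H_i$.
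\end{remark}

\section{SVI with oblique subgradients}

\subsection{Notations. Hypotheses}

Let $x_0\in D$. The functions $f:\R_+\times\R^d\to\R^d$ and $g:\R_+\times\R^d\to\R^{d\times d'}$ are measurable in $t$ and continuous in $x$. We assume:
\begin{itemize}
\item[(H3)] There is $\alpha\in L^1_{loc}(\R_+)$, $\alpha\ge1$, such that $|f(t,x)|+|g(t,x)|^2\le\alpha(t)(1+|x|)$ for $x\in D$.
\end{itemize}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $\R_+$ which vanishes exactly at $0$. Thus $\omega(r)/r$ is nonincreasing. For uniqueness we add:
\begin{itemize}
\item[(H4)] For every $R$ there is $\mu_R\in L^1_{loc}(\R_+)$ such that, for $x,y\in D\cap\overline B(0,R)$,
\[
|f(t,x)-f(t,y)|\le\mu_R(t)|x-y|,\qquad|g(t,x)-g(t,y)|^2\le\mu_R(t)|x-y|^2 .
\]
\item[(H5)] $H$ is $C^1$, and there is a modulus $\omega$ with $\int_0^1dr/\omega(r)=\infty$ such that, for every $R$,
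\[
|\nabla H(x)-\nabla H(y)|\le C_R\,\omega(|x-y|)\qquad(|x|,|y|\le R).
\]
\end{itemize}
Condition (H5) holds if $\nabla H$ is locally Lipschitz or log-Lipschitz. The hypotheses of \cite{GRR} imply (H1)--(H5).

\begin{definition}
Let $B$ be a $d'$-dimensional Brownian motion on a stochastic basis satisfying the usual conditions. A solution of \eqref{svi} is a pair $(X,K)$ of continuous adapted processes such that, a.s., $K_0=0$, $dK\in\partial\varphi(X)(dt)$ and
\[
X_t+\int_0^tH(X_s)\,dK_s=x_0+\int_0^tf(s,X_s)\,ds+\int_0^tg(s,X_s)\,dB_s,\qquad t\ge0 .
\]
A \emph{weak} solution is a solution on some basis. A solution is \emph{strong} if it is adapted to the augmented filtration of $B$.
\end{definition}

\subsection{Existence and uniqueness}

The following consequence of Theorem~\ref{descent} is proved in Annex~\ref{A2}.

\begin{proposition}\label{apriori}
Assume \eqref{norm}. There are $R_0\ge3$ and $C$, depending only on $d,b,c,r_0$, with the following property. Let $R\ge R_0$ and let $\sigma\le\tau$ be bounded stopping times. Let $X,K$ be continuous adapted processes and $\bar X,F,G$ progressively measurable processes such that, on $[\sigma,\tau]$,
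\[
dX+H(\bar X)\,dK=F\,dt+G\,dB,\quad dK\in\partial\varphi(X)(dt),\quad|X|\le R,\quad|\bar X-X|\le R^{-3}.
\]
Then
\[
\E|X_\tau|\le C\,\E\Big[1+|X_\sigma|+\int_\sigma^\tau\big(1+|F_t|+|G_t|^2\log R\big)\,dt\Big].
\]
\end{proposition}

\begin{theorem}\label{weak}
Under \textup{(H1)--(H3)}, the SVI \eqref{svi} has a weak solution on $[0,\infty[$.
\end{theorem}

\begin{proof}
We may assume \eqref{norm}.

\step{1}{Approximation.} Fix a large integer $n$ and put $\sigma_0=0$. From time $\sigma_i$ on, set $\bar X^n=X^n_{\sigma_i}$ and solve
\[
dX^n+H(\bar X^n)\,dK^n=dM^n:=f(t,\bar X^n)\,dt+g(t,\bar X^n)\,dB,\qquad dK^n\in\partial\varphi(X^n)(dt),
\]
until the first time $\sigma_{i+1}$ at which $|X^n-\bar X^n|=n^{-3}$. The matrix is constant on this interval, so the result quoted in Section~2.1 gives an adapted solution. When $|X^n|$ reaches $n$, we stop all the processes.

The times $\sigma_i$ cannot accumulate at a finite time. Indeed, by (H3), $M^n$ would have a limit there, and Lemma~\ref{local} with $R=n$ and $\delta=n^{-3}$ would exclude any step close enough to that time.

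\step{2}{Tightness.} Fix $T>0$, $L>R_0+|x_0|$ and $m\ge2$, and let $n\ge L^m$. For $1\le j\le m$, let $\tau_j$ be the first time at which $|X^n|=L^j$, and put
\[
p_j=\Prob(\tau_j\le T),\qquad a_j=\E\int_{\tau_{j-1}\wedge T}^{\tau_j\wedge T}\alpha(t)\,dt\qquad(j\ge2).
\]
Proposition~\ref{apriori} on $[\tau_{j-1}\wedge T,\tau_j\wedge T]$, with $R=L^j$, gives
\[
p_m\le p_j\le C/L+Cj\,a_j\log L .
\]
We average these inequalities with weights $1/j$ and use $\sum a_j\le\int_0^T\alpha$:
\[
p_m\le\frac CL+\frac{C\log L}{\sum_{j=2}^m1/j}\int_0^T\alpha(t)\,dt .
\]
Letting $m\to\infty$ and then $L\to\infty$, we obtain
\begin{equation}\label{noexp}
\lim_{R\to\infty}\limsup_{n\to\infty}\Prob\Big(\sup_{t\le T}|X^n_t|\ge R\Big)=0 .
\end{equation}

Before $|X^n|$ reaches $R$, the variation of the drift of $M^n$ and the bracket of its martingale part both increase at rate at most $(1+R)\alpha(t)$. Hence $(M^n)$ is tight. For fixed $R$ and small $\delta$, Lemma~\ref{local} applies to all large $n$. It bounds the oscillations of $X^n$ and $\var{K^n}_\cdot$ by $CR\delta$ on every short interval where $M^n$ has small oscillation and $|X^n|\le R$. With \eqref{noexp}, this proves that $(X^n,K^n,\var{K^n}_\cdot,M^n,B)$ is tight for locally uniform convergence.

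\step{3}{Passing to the limit.} By the Skorohod representation theorem we may assume that a subsequence converges a.s., locally uniformly, to $(X,K,V,M,B)$. Note that $\bar X^n$ is a measurable functional of $X^n$ and converges to $X$. By \eqref{noexp}, the stopping at radius $n$ disappears in the limit. Independence of the future increments of $B$ from the past of the five processes passes to the limit, so $B$ is a Brownian motion for their joint filtration.

The variations of $K^n$ are locally bounded a.s. The Helly--Bray theorem therefore gives
\[
X+\int_0^\cdot H(X)\,dK=x_0+M,
\]
and, together with Fatou's lemma, it gives \eqref{vi} for $(X,K)$. By (H3) and dominated convergence, $f(\cdot,\bar X^n)\to f(\cdot,X)$ in $L^1(0,T)$ and $g(\cdot,\bar X^n)\to g(\cdot,X)$ in $L^2(0,T)$, a.s. Stochastic integrals converge in probability when the integrands converge in this way and the Brownian motions converge uniformly (see \cite[Section~4.4]{GRR}). Thus $M=\int_0^\cdot f(s,X_s)ds+\int_0^\cdot g(s,X_s)dB_s$.
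\end{proof}

\begin{theorem}\label{strong}
Under \textup{(H1)--(H5)}, pathwise uniqueness holds for \eqref{svi}, and there is a strong solution on $[0,\infty[$.
\end{theorem}

\begin{proof}
Let $(X,K)$ and $(\hat X,\hat K)$ be two solutions driven by the same Brownian motion, and put $Z=X-\hat X$. We work on $[0,T]$, until $X$ or $\hat X$ leaves $B(0,R)$. The constants may depend on $R$.

\step{1}{A test function.} Fix a smooth probability density $\varrho$ supported in the unit ball, and put
\[
Q(x,r)=\int Q(x-ru)\varrho(u)\,du,\qquad r>0 .
\]
The first derivatives of $Q(x,r)$ in $(x,r)$ are bounded, and $|Q(x,r)-Q(x)|\le Cr$. Each second derivative is a sum of convolutions of the $\partial_iQ$ with kernels of mean zero, of $L^1$ norm at most $C/r$, supported in $\overline B(0,r)$. Since $\nabla Q$ satisfies (H5) locally, the second derivatives are $O(\omega(r)/r)$ on bounded sets.

For $z\ne0$, let $\Psi(x,z)=\ip{Q(x,|z|)z}{z}$ and $\Lambda=\frac12\log\Psi$. For $|x|\le R$ and $0<|z|\le2R$, the preceding bounds give
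\begin{gather*}
\big|\Lambda-\log|z|\big|+|\nabla_x\Lambda|+\big|\nabla_z\Lambda-\Psi^{-1}Q(x)z\big|\le C,\\
|\nabla_x^2\Lambda|\le C\,\frac{\omega(|z|)}{|z|},\qquad|\nabla_x\nabla_z\Lambda|\le\frac C{|z|},\qquad|\nabla_z^2\Lambda|\le\frac C{|z|^2}.
\end{gather*}

\step{2}{It\^o's formula.} We have
\[
dZ=-H(X)(dK-d\hat K)-\big(H(X)-H(\hat X)\big)d\hat K+\Delta f\,dt+\Delta g\,dB,
\]
with $|\Delta f|\le\mu_R|Z|$ and $|\Delta g|^2\le\mu_R|Z|^2$. By the symmetry of $H$,
\[
\ip{Q(X)Z}{H(X)(dK-d\hat K)}=\ip{Z}{dK-d\hat K}\ge0 .
\]
Consequently, on every interval on which $Z$ does not vanish,
\[
d\Lambda(X,Z)\le C\big(d\var{K}+d\var{\hat K}+(\alpha+\mu_R)\,dt\big)+dN+C\,\frac{\omega(|Z|)}{|Z|}\,\alpha\,dt,
\]
where
\[
N=\int_0^\cdot\mathbf 1_{\{Z\ne0\}}\big(\nabla_x\Lambda^{\top}g(t,X)+\nabla_z\Lambda^{\top}\Delta g\big)\,dB .
\]
To justify this, apply It\^o's formula from each rational time until $|Z|\le1/j$, for each $j$. The squared integrand of $N$ is at most $C(\alpha+\mu_R)$, so $N$ is a continuous martingale on the whole time interval. Hence there is an a.s.\ finite random variable $\Xi\ge0$ such that, whenever $Z$ does not vanish on $[s,t]$,
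\begin{equation}\label{osg}
\log\frac{|Z_t|}{|Z_s|}\le\Xi+C\int_s^t\frac{\omega(|Z_r|)}{|Z_r|}\,\alpha(r)\,dr .
\end{equation}

\step{3}{Uniqueness.} Fix a path on which $|Z|$ takes a value $\rho_0>0$. Put $\lambda=e^{\Xi+1}$ and $\rho_j=\lambda^{-j}\rho_0$. Let $t_j$ be the first time at which $|Z|=\rho_j$, and $s_j$ the last time before $t_j$ at which $|Z|=\rho_{j+1}$. The intervals $[s_j,t_j]$ do not overlap, and $|Z|\ge\rho_{j+1}$ on the $j$th one. By \eqref{osg},
\[
\int_{\rho_{j+1}}^{\rho_j}\frac{dr}{\omega(r)}\le\frac{\lambda\rho_{j+1}}{\omega(\rho_{j+1})}\le C\lambda\int_{s_j}^{t_j}\alpha(r)\,dr .
\]
Summing over $j$ contradicts (H5). Thus $X=\hat X$. Since $H$ is invertible, $K=\hat K$.

\step{4}{Strong existence.} By \cite[Lemma~1.1]{GK}, a sequence of random elements of a Polish space converges in probability if every pair of subsequences has a further subsequence whose joint laws converge to a law carried by the diagonal. Steps~2 and~3 of the proof of Theorem~\ref{weak} apply to pairs of subsequences of $(X^n,K^n)$. They produce two solutions driven by one Brownian motion, and these coincide. Hence $(X^n,K^n)$ converges in probability on the original space, and its limit is a strong solution.
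\end{proof}

\subsection{Optimality of the hypotheses}

\begin{theorem}\label{counter}
Let $\omega$ be a modulus with $\int_0^1dr/\omega(r)<\infty$, and let $d=7$, $d'=1$. There exist a closed convex cone $D$ with nonempty interior, a field $H\in C^1$ satisfying \textup{(H2)} and
\[
|\nabla H(x)-\nabla H(y)|\le C\omega(|x-y|)\qquad(x,y\in\R^7),
\]
a bounded drift $f$, Lipschitz in $x$ uniformly in $t$, and a constant $g$, such that \eqref{svi} with $\varphi=I_D$ and $x_0=0$ has two strong solutions with different laws.
\end{theorem}

Here $I_D$ is the convex indicator of $D$. In the construction, three coordinates $\xi$ live in a circular cone. The metric oscillates slightly with the Brownian motion, and the drift turns $\xi$ around the axis in step with these oscillations. Each turn produces a small gain in length on average, and the gains suffice to leave the vertex.

\begin{proof}
Write $x=(s,w,v,y,\xi)\in\R^4\times\R^3$ and put
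\[
D=\{v\ge0,\ \xi\in\mathcal C\},\qquad\mathcal C=\Big\{\xi_3\ge\sqrt{\xi_1^2+\xi_2^2}\Big\}.
\]
The components of $f$ are denoted by $f_s,\dots,f_\xi$. We take $f_s=1$, $f_w=0$, and let the noise act only on $w$, with coefficient $1$. The matrix $H$ will be the identity on the first four coordinates, so that $s_t=t$ and $w_t=B_t$. Let $\pi_L$ denote the projection of $\R$ on $[-L,L]$.

\step{1}{The matrix.} Let $A\ge1$ be an absolute constant, to be fixed in Step~2. For $n\ge n_0$, with $n_0$ large, put
\[
\eps_n=2^{-n},\qquad a_n=\eps_n\omega(\eps_n),\qquad N_n=\lceil A/a_n\rceil,\qquad T_n=3N_n\eps_n^2 .
\]
Then $T_n$ is comparable to $A\eps_n/\omega(\eps_n)$. Hence $T_n\ge\eps_n$, and $\sum T_n<\infty$ by the hypothesis on $\omega$. Put $t_n=3\sum_{m\ge n}T_m$ and call $[t_{n+1},t_n[$ \emph{stage $n$}. For $t\ge t_{n_0}$ we set $f_v$, $f_y$ and $f_\xi$ equal to zero.

Choose $\chi\in C_c^\infty(]0,3[)$ with $0\le\chi\le1$ and $\chi=1$ on $[1,2]$, and define
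\[
q(s,w)=\sum_{n\ge n_0}a_n\,\chi\Big(\frac{s-t_{n+1}}{T_n}\Big)\cos\frac w{\eps_n},\qquad
P=\begin{pmatrix}1&0&0\\0&1&q\\0&q&1\end{pmatrix},\qquad H=\operatorname{diag}(I_4,P^{-1}).
\]
The $n$th term of $q$ has gradient $O(\omega(\eps_n))$ and Hessian $O(\omega(\eps_n)/\eps_n)$. By concavity, its gradient has modulus $C\omega$, uniformly in $n$. The terms have disjoint supports and $|q|\le1/2$, so $H$ has the required properties.

\step{2}{A mean gain.} Divide the middle third of stage $n$ into $N_n$ \emph{cycles} of length $3\eps_n^2$. In a cycle starting at $t_*$, write $t=t_*+r\eps_n^2$ and $\beta(r)=(r-1)(2-r)$. Define $f_v$ and an auxiliary function $p(t,v)$ by
\[
\begin{array}{lll}
0\le r<1:&f_v=\eps_n\big(1-\cos(w/\eps_n)\big),&p=0;\\[2pt]
1\le r<2:&f_v=0,&p=\beta(r)\,\pi_1(\eps_n^{-3}v-1);\\[2pt]
2\le r<3:&f_v=-2\eps_n,&p=0 .
\end{array}
\]
Outside the cycles, $f_v=p=0$. Because of the reflection at $0$, the process $v_t$ vanishes at both ends of each cycle. If $c_r=\cos(B_t/\eps_n)$, then during the second part of the cycle
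\[
p_t:=p(t,v_t)=-\beta(r)\int_0^1c_u\,du .
\]
Thus $p_t$ is continuous, $|p_t|\le1/4$, and $\dot p_t=\partial_tp(t,v_t)$ a.e. From now on $q$ stands for $q(t,w)$. Define
\[
h(t,w,v)=-\frac{q\,\partial_tp}{2(1+qp)} .
\]
The integral $\Delta$ of $h(t,B_t,v_t)$ over a cycle satisfies $|\Delta|\le a_n$ and
\[
\Delta=\frac{a_n}2\int_0^1c_u\,du\int_1^2\beta'(r)c_r\,dr+O(a_n^2).
\]
For $u\le r$, the conditional mean of $c_r$ given the past at time $t_*+u\eps_n^2$ is $e^{-(r-u)/2}c_u$. Moreover,
\[
\E[c_u^2\mid\mathcal F_{t_*}]\ge\tfrac12(1-e^{-2u}),\qquad\int_1^2\beta'(r)e^{-r/2}dr=\tfrac12\int_1^2\beta(r)e^{-r/2}dr>0 .
\]
Therefore $\E[\Delta\mid\mathcal F_{t_*}]\ge c_1a_n$ for large $n$, with an absolute constant $c_1>0$.

Fix $A\ge65/c_1$, and let $S_n$ be the sum of the $N_n$ variables $\Delta$ of stage $n$. Their conditional means add up to at least $65$. Chebyshev's inequality for the martingale part gives
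\[
\Prob(S_n<64)\le N_na_n^2\le2Aa_n .
\]
By the Borel--Cantelli lemma, a.s.\ $S_n\ge64$ for all large $n$.

\step{3}{Recording the gain.} Let $\sigma(t)$ increase linearly from $\eps_{n+1}^5$ to $\eps_n^5$ during the first third of stage $n$, and equal $\eps_n^5$ during the rest of that stage. Put $f_y=\sigma h$. Then
\[
y_{t_n}=\sum_{m\ge n}\eps_m^5S_m,\qquad|y_t|\le4A\sigma(t).
\]
Let $\tau$ be the smallest $t_n$, $n>n_0$, such that $y_{t_n}<2\eps_{n-1}^5$; if there is none, let $\tau=t_{n_0}$. Since $2\eps_{n-1}^5=64\eps_n^5$, Step~2 shows that $\tau$ is a well-defined, a.s.\ positive stopping time. As $y$ is constant on the first third of each stage,
\begin{equation}\label{res}
y_t\ge2\sigma(t)\qquad\text{whenever }t<\tau\text{ and }\sigma'(t)\ne0 .
\end{equation}
Define
\[
\rho(t,y)=\sigma^2\exp\big(\pi_{4A}(y/\sigma)-t\big),\qquad
\lambda(t,w,v,y)=h-1+\frac{\sigma'}\sigma\big(2-\pi_{4A}(y/\sigma)\big).
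\]
Along the process we have $\dot\rho=\lambda\rho$, and \eqref{res} gives $\lambda\le h-1$ for a.e.\ $t<\tau$.

\step{4}{The last component of the drift.} Put
\[
\gamma(p)=\big(\sqrt{1-p^2},\,p,\,1\big),\qquad\nu(p)=\big(\sqrt{1-p^2},\,p,\,-1\big).
\]
The vector $\nu(p)$ is an outer normal to $\mathcal C$ along the ray through $\gamma(p)$. In stage $n$ set
\[
W=\rho\big(\lambda\gamma(p)+\partial_tp\,\gamma'(p)\big),\qquad f_\xi=W+\eps_n^3P^{-1}\nu(p).
\]
With $\eps=\eps_n$, and up to constants independent of $n$, the sizes and the Lipschitz constants in $(w,v,y)$ are at most as follows:
\[
\begin{array}{l|cccccccc}
&p&\partial_tp,\ h&\lambda&\rho&W&f_v&f_y&f_\xi\\\hline
\text{size}&1&\eps^{-2}&\eps^{-2}&\eps^{10}&\eps^8&\eps&\eps^3&\eps^3\\
\text{Lipschitz constant}&\eps^{-3}&\eps^{-5}&\eps^{-6}&\eps^5&\eps^3&1&1&1
\end{array}
\]
So $f$ is bounded and uniformly Lipschitz. It does not depend on $\xi$.

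\step{5}{Two solutions.} The first four coordinates have been determined. It remains to solve
\[
d\xi+P^{-1}dK^\xi=f_\xi\,dt,\qquad dK^\xi\in\partial I_{\mathcal C}(\xi)(dt),\qquad\xi_0=0 .
\]
One solution is $\hat\xi_t=\rho(t,y_t)\gamma(p_t)$, kept constant after $t_{n_0}$. Indeed, its derivative is $W$, so $d\hat K^\xi=\eps_n^3\nu(p_t)\,dt$ in stage $n$. It is nonzero for every $t>0$.

We claim that $\xi=0$, $dK^\xi=Pf_\xi\,dt$ is a solution on $[0,\tau]$. We must check that $\ip{Pf_\xi}{\zeta}\le0$ for each $\zeta=(e,1)$ with $e\in\R^2$, $|e|=1$. Since $\ip{P\gamma}{\gamma}=2(1+qp)$ and $\ip{P\gamma'}{\gamma}=q$, we have, for a.e.\ $t<\tau$,
\[
\ip{PW}{\gamma(p)}=2(1+qp)\,\rho\,(\lambda-h)\le-\rho .
\]
If $l=|\zeta-\gamma(p)|$, then $\ip{\nu(p)}{\zeta}=-l^2/2$. Using $|PW|\le C\rho\eps_n^{-2}$, we get
\[
\ip{Pf_\xi}{\zeta}\le-\rho+|PW|\,l-\tfrac12\eps_n^3l^2\le-\rho+\frac{|PW|^2}{2\eps_n^3}\le-\rho(1-C\eps_n^3)\le0,
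\]
provided that $n_0$ is large. This proves the claim.

To continue this solution past $\tau$, fix $n\ge n_0$. Delete from $H$ the terms of $q$ with index at least $n$, and set $f_\xi=0$ before $t_n$. The modified equation satisfies (H1)--(H5). Its strong solution has the same first four coordinates as above, has $\xi=0$ on $[0,t_n]$, and solves the original equation after $t_n$. We use it as the continuation on the event $\{\tau=t_n\}\in\mathcal F_{t_n}$. The result is a strong solution whose component $\xi$ vanishes on an initial interval, a.s. Its law therefore differs from that of the first solution.
\end{proof}

The noise in Theorem~\ref{counter} is degenerate, as it may be in \cite{GRR} and in Theorem~\ref{strong}. We make no claim about the regularity of $H$ needed when $gg^\top$ is uniformly elliptic.

\begin{remark}\label{sharp}
Three examples show the limits of Theorem~\ref{weak}.

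(a) \emph{The interior point is necessary.} If $D$ lies in a hyperplane and $g=I$, a solution would force a component of $B$ to have bounded variation.

(b) \emph{The growth exponent $1/2$ for $g$ is optimal.} Let $1/2<\beta\le1$, $D=\R\times[-1,1]$, $\varphi=I_D$, $f=0$, $g(x)=(0,(1\vee x_1)^\beta)^\top$ and $x_0=(1,0)$. Choose $H\in C_b^\infty$ satisfying (H2), with
\[
H(x)=\begin{pmatrix}2&-x_2\\-x_2&1\end{pmatrix}\quad\text{on }D .
\]
For a solution, $dX^1=d\var{K}$ and $dX^2=(X^1)^\beta dB-X^2d\var{K}$. So $U=2X^1+(X^2)^2$ satisfies
\[
dU=d\Theta+2X^2(X^1)^\beta dB,\qquad\Theta_t=\int_0^t(X^1_s)^{2\beta}ds\ge t .
\]
The martingale has bracket at most $4\Theta$. A global solution would thus satisfy $U_t/\Theta_t\to1$, and hence $\Theta'\ge(\Theta/3)^{2\beta}$ for large $t$. This is impossible, since $2\beta>1$.

(c) \emph{$\partial\varphi$ cannot be replaced by an arbitrary maximal monotone operator.} On $\R^2=\mathbb C$, let $\mathcal A(z)=(1+2i)|z|z$. In the polar frame, the symmetric part of its Jacobian is $|z|\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so $\mathcal A$ is maximal monotone. Choose $H\in C_b^\infty$ satisfying (H2) and equal to $\left(\begin{smallmatrix}1&-1\\-1&2\end{smallmatrix}\right)$ in that frame for $|z|\ge1$. The solution of $\dot z+H(z)\mathcal A(z)=0$, $z(0)=1$, satisfies $\frac d{dt}|z|=|z|^2$ and explodes.
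\end{remark}

\section{Annex}

\subsection{Length of descent sequences}\label{A1}

\begin{proof}[Proof of Theorem~\ref{descent}]
We prove a more general statement, which is stable under projections.

\step{1}{Chains.} Fix $\kappa$. Consider points $x_0,\dots,x_n$ of a Euclidean space and, for $1\le i\le n$, a vector $\nu_i$ with $|\nu_i|\le1$, a level $\lambda_i\in\R$ and an error $e_i\ge0$. For an interval $I\subset\{1,\dots,n\}$ put
\[
L(I)=\sum_{i\in I}|x_i-x_{i-1}|,\qquad e(I)=\sum_{i\in I}e_i,\qquad p(I)=x_{\min I-1}.
\]
A pair $(z,\beta)$, with $\beta\ge0$, is an \emph{anchor} of $I$ if
\begin{equation}\label{anchor}
\kappa|x_i-x_{i-1}|\le\ip{x_{i-1}-z}{\nu_i}+\beta\qquad\text{for all }i\in I .
\end{equation}
The anchors of $I$ form a convex set. If $(z,\beta)$ is one of them, so is $(z',\beta+|z-z'|)$. We call the data a \emph{chain} if $(x_j,e([i\wedge j,i\vee j]))$ is an anchor of $\{i\}$ whenever $\lambda_j\le\lambda_i$.

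A set $S$ of vectors is \emph{tame} if there is a constant $C$ such that
\begin{equation}\label{tame}
L(I)\le C\big(|p(I)-z|+\beta+e(I)\big)
\end{equation}
for every chain, every interval $I$ whose vectors $\nu_i$ all lie in $S$, and every anchor $(z,\beta)$ of $I$.

It suffices to prove that $\R^d$ is tame. Indeed, in the setting of the theorem take $\lambda_i=\varphi(x_i)$. Let $\nu_i$ be the unit vector pointing to $x_{i-1}$ from its projection on $C_i=\{\varphi\le\lambda_i\}$, or $0$ if $x_{i-1}\in C_i$. Then $\ip{x_{i-1}-y}{\nu_i}\ge\dist(x_{i-1},C_i)$ for $y\in C_i$. So the data form a chain, and $(z,\sum e_i)$ is an anchor of $\{1,\dots,n\}$.

We argue by induction on $d$, the case $d=0$ being trivial. Call a compact set \emph{wild} if it has no tame open neighbourhood. Suppose that $\R^d$ is not tame, so that the closed unit ball is wild. The intersection of a totally ordered family of wild sets is wild, because each of its open neighbourhoods contains a member of the family. By Zorn's lemma there is a minimal wild set $\Sigma$. It is nonempty, since $\emptyset$ is tame. We shall construct a tame open neighbourhood of $\Sigma$, which is a contradiction.

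\step{2}{The case where $\Sigma\subset w^\perp$ for a unit vector $w$.} Let $S=\{\nu:|\ip\nu w|<\theta\}$. Take a chain with vectors in $S$, total length $L$, total error $e$ and anchor $(z,\beta)$. Project the points and the vectors on $w^\perp$, keep the levels, and replace $e_i$ by $e_i+\theta|x_i-x_{i-1}|$. The projection changes $\ip{x_{i-1}-y}{\nu_i}$ by at most $\theta|x_{i-1}-y|$. So we obtain a chain in $w^\perp$, for which the projection of $z$ is an anchor with parameter $\beta+\theta(|x_0-z|+L)$. By induction, its length $L'$ satisfies
\[
L'\le C(|x_0-z|+\beta+e+\theta L),
\]
with $C$ independent of $\theta\le1$. The chain condition with $j=i$ gives $\kappa L\le L'+e+\theta L$. Hence $S$ is tame for small $\theta$.

\step{3}{Blocks.} In the remaining case, $\Sigma$ contains a basis $a_1,\dots,a_d$. Choose $c_0>0$ such that $\sum_k|\ip v{a_k}|\ge2c_0|v|$ for all $v$, and put
\[
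u=\sum_ka_k,\qquad U_k=B\big(a_k,c_0/(2d)\big).
\]
By minimality, $\Sigma\setminus U_k$ has a tame open neighbourhood $S_k$. We show that the neighbourhood $S=\bigcap_k(S_k\cup U_k)$ of $\Sigma$ is tame. The constants below do not depend on the chain.

Take a chain with vectors in $S$, total error $e$ and anchor $(z,\beta)$. Cut $\{1,\dots,n\}$, from left to right, into \emph{blocks} $I_1,\dots,I_m$ and a remainder. Each block is the shortest interval whose vectors visit all the sets $U_k$; the remainder misses one of them.

Estimate \eqref{tame} holds, with a fixed constant $C_0$, on every subinterval of a block or of the remainder. Indeed, once its last index is removed, such an interval misses some $U_k$, so its vectors lie in $S_k$. The last index $i$ is handled by \eqref{anchor}, which gives $\kappa|x_i-x_{i-1}|\le|x_{i-1}-z'|+\beta'$ for any anchor $(z',\beta')$. In particular, we may assume $m\ge1$.

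Write $L_j,\eps_j,p_j$ for $L(I_j),e(I_j),p(I_j)$, and let $p_{m+1}$ be the last point of $I_m$. Let $\Lambda_j$ be the lowest level in $I_j$, attained at the point $y_j$. The pair $(y_j,\eps_j)$ is an anchor of the part of $I_j$ that follows $y_j$. Thus $|p_{j+1}-y_j|\le C\eps_j$, and the chain condition yields:
\begin{equation}\label{lower}
\text{if }\Lambda_k\le\Lambda_j,\quad\text{then }\Big(p_{k+1},\ C\sum_{l=j\wedge k}^{j\vee k}\eps_l\Big)\text{ is an anchor of }I_j .
\end{equation}

\step{4}{Reduction to finitely many directions.} Let $(z',\beta')$ be any anchor of $I_j$. By \eqref{anchor}, $\ip{z'-p_j}{\nu_i}\le\beta'+L_j$ for $i\in I_j$. Since the block visits each $U_k$,
\[
\ip{z'-p_j}{a_k}\le\beta'+L_j+\frac{c_0}{2d}|z'-p_j| .
\]
We sum over $k$, using $|t|=2t^+-t$, and find
\begin{equation}\label{cone}
c_0|p_j-z'|\le\ip{p_j-z'}{u}+2d(\beta'+L_j).
\end{equation}
On the other hand, \eqref{tame} says that
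\[
L_j\le\max_{|v|\le C_0}\ip{p_j-z'}{v}+C_0(\beta'+\eps_j).
\]
The ball is compact and convex, and the anchors form a convex set. By the minimax theorem, one vector $v$, with $|v|\le C_0$, works for all the anchors of $I_j$. Multiply the resulting inequality by $2d+1$ and add \eqref{cone}:
\[
L_j+c_0|p_j-z'|\le\ip{p_j-z'}{(2d+1)v+u}+C(\beta'+\eps_j).
\]
Fix a finite $c_0$-net $\mathcal V$ of the ball of radius $(2d+1)C_0+|u|$. We conclude that each block has a \emph{colour} $v_j\in\mathcal V$ such that
\begin{equation}\label{colour}
L_j\le\ip{p_j-z'}{v_j}+C(\beta'+\eps_j)\qquad\text{for all anchors $(z',\beta')$ of }I_j .
\end{equation}

\step{5}{Summation.} Split the sequence of blocks into maximal \emph{runs} $I_a,\dots,I_b$ along which $\Lambda_j$ is nonincreasing. Consider a run, with total error $\eps$, and a common anchor $(z',\beta')$ of its blocks.

Let $j_1<\dots<j_s$ index the blocks of the run that have a given colour $v$. For $r<s$, apply \eqref{colour} to $I_{j_r}$ with the anchor $p_{j_{r+1}}$ provided by \eqref{lower}. Apply it to $I_{j_s}$ with $(z',\beta')$. The scalar products telescope, and the errors come from disjoint sets of blocks, so
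\[
\sum_{r=1}^sL_{j_r}\le\ip{p_{j_1}-z'}{v}+C(\beta'+\eps)\le C\Big(|p_a-z'|+\beta'+\eps+\sum_{a\le j<j_1}L_j\Big).
\]
The last sum involves only colours which appear earlier than $v$. We use induction on the colours, of which there are at most $|\mathcal V|$, in their order of appearance. Then we apply \eqref{cone} to $I_a$. This gives
\begin{equation}\label{run}
\sum_{j=a}^bL_j\le C\big(|p_a-z'|+\beta'+\eps\big)\le C_1\ip{p_a-z'}{u}+C(\beta'+\eps+L_a),
\end{equation}
with the same constant $C_1$ for all runs.

For the last run take $(z',\beta')=(z,\beta)$. For the others take $(p_{b+1},C\eps)$, as \eqref{lower} allows. When we add the inequalities \eqref{run}, the scalar products telescope to $\ip{x_0-z}{u}$.

It remains to bound the terms $L_a$. For the first run, $L_1\le C_0(|x_0-z|+\beta+e)$. For any other run, $\Lambda_{a-1}<\Lambda_a$. By \eqref{lower}, $(p_a,C(\eps_{a-1}+\eps_a))$ is then an anchor of $I_a$, and so $L_a\le C(\eps_{a-1}+\eps_a)$. Altogether,
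\[
\sum_{j=1}^mL_j\le C(|x_0-z|+\beta+e).
\]
The remainder starts within distance $|x_0-z|+\sum L_j$ of $z$, so \eqref{tame} gives the same bound for its length. Hence $S$ is tame.
\end{proof}

\subsection{The a priori estimate}\label{A2}

\begin{proof}[Proof of Proposition~\ref{apriori}]
Put
\[
\mathcal E=\E\Big[1+|X_\sigma|+\int_\sigma^\tau(1+|F|)\,dt\Big],\qquad\mathcal G=\E\int_\sigma^\tau|G|^2dt,
\]
which we may assume finite. Let $\delta_j=2^{-j}$, and choose $J'\le J$ with
\[
R^{-2}\le\delta_{J'}<2R^{-2},\qquad R^{-3}\le\delta_J<2R^{-3}.
\]
An integer $j_0\ge0$, independent of $R$, will be fixed at the end. We take $R_0$ so large that $J'\ge j_0$.

For $0\le j\le J$, cut $[\sigma,\tau]$ at the successive times at which $X$ has moved by $\delta_j$ since the previous cut. The nondegenerate intervals so obtained are the \emph{$j$-steps}, and $N_j$ is their number. On each $j$-step, let $X^j$ be the value of $X$ at the beginning of that step. By stopping earlier and passing to the limit afterwards, we may assume that the $N_j$ and $V=\var{K}_{[\sigma,\tau]}$ are bounded. Put
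\[
\ell_j=\delta_j\,\E N_j,\qquad S=\sum_{j=j_0}^J\delta_j\ell_j .
\]

\step{1}{The variation of $K$.} For $R_0$ large,
\[
\big|X-H(\bar X)Q(X^{J'})X^{J'}\big|\le CR\delta_{J'}\le r_0/2 .
\]
Hence \eqref{varb}, the symmetry of $H$ and the equation give
\[
\frac{r_0}2V\le\tau-\sigma+\int_\sigma^\tau\ip{Q(X^{J'})X^{J'}}{F\,dt+G\,dB-dX}.
\]
The integrand is bounded by $cR$ and is constant on each $J'$-step. Therefore $\E V\le CR(\mathcal E+\ell_{J'})$. Since $R\delta_J\le2\delta_{J'}$,
\begin{equation}\label{EV}
\delta_J\,\E V\le C(\mathcal E+S).
\end{equation}

\step{2}{One step.} Fix $j_0\le j\le J$ and write $\delta=\delta_j$. Let $I$ be a $j$-step starting from the point $\xi$. Put $Q_0=Q(\xi)$ and $\|v\|^2=\ip{Q_0v}{v}$. For $|y-\xi|\le\delta$ define
\[
\psi(x)=(Q_0-Q(x))(x-y),\qquad U=Q_0(X-y)-\psi(X^J).
\]
On $\overline B(\xi,2\delta)$, the function $\psi$ is $C\delta$-Lipschitz, and $\psi(\xi)=0$. Writing $U=Q(X)(X-y)+\psi(X)-\psi(X^J)$, we see that, on $I$,
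\begin{equation}\label{U}
|U|\le C\delta,\qquad|H(\bar X)U-(X-y)|\le C\delta\delta_J .
\end{equation}
For $s\le t$ in $I$, It\^o's formula reads
\begin{align*}
\tfrac12\|X_t-y\|^2-\tfrac12\|X_s-y\|^2={}&\int_s^t\ip{\psi(X^J)}{dX}+\int_s^t\ip{U}{F\,dr+G\,dB-H(\bar X)\,dK}\\
&+\tfrac12\int_s^t\operatorname{tr}(G^\top Q_0G)\,dr .
\end{align*}
Both sides are affine in $y$, so this holds for all $y$ simultaneously. Define $m_I$ by
\[
\delta\, m_I=\sup_{y,s,t}\Big|\int_s^t\ip{U}{G\,dB}\Big| .
\]
Since $U$ is affine in $y$, the supremum is controlled by $d+1$ stochastic integrals with integrands bounded by $C\delta|G|$. Doob's inequality gives $\E\sum_Im_I^2\le C\mathcal G$.

Next, $\psi(X^j)=0$ on $I$, so
\[
\psi(X^J)=\sum_{i=j+1}^J\big(\psi(X^i)-\psi(X^{i-1})\big).
\]
Let $N_i(I)$ be the number of $i$-steps which overlap $I$. The $i$th term has size at most $C\delta\delta_i$. It is constant on each of at most $N_i(I)+N_{i-1}(I)$ intervals, and on each of these $X$ oscillates by at most $2\delta_i$. Thus
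\[
\Big|\int_s^t\ip{\psi(X^J)}{dX}\Big|\le C\delta\sum_{i=j}^J\delta_i^2N_i(I).
\]

Finally, if $\varphi(y)\le\min_I\varphi(X)$, then $\int_s^t\ip{X-y}{dK}\ge0$ by \eqref{vi}. For such $y$, using \eqref{U}, we obtain
\begin{equation}\label{contr}
\|X_t-y\|^2\le\|X_s-y\|^2+C\delta(r_I+m_I),
\end{equation}
where
\[
r_I=\sum_{i=j}^J\delta_i^2N_i(I)+\delta_J\var{K}_I+\int_I\big(|F|+\delta^{-1}|G|^2\big)\,dr .
\]

Let $\kappa=1/(4c+4)$. Call $I$ \emph{good} if $r_I+m_I\le\theta\delta$. By \eqref{contr}, we can fix $\theta>0$ so small that on a good step
\begin{equation}\label{good}
|X_t-y|\le c|X_s-y|+\kappa\delta\qquad\text{if }s\le t,\quad|y-\xi|\le\delta,\quad\varphi(y)\le\min_I\varphi(X).
\end{equation}
Let $N_j^*$ be the number of $j$-steps which are not good. Each of them satisfies $\delta\le C(r_I+m_I^2/\delta)$. Since $\sum_IN_i(I)\le N_i+N_j$, \eqref{EV} gives
\begin{equation}\label{bad}
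\delta_j\,\E N_j^*\le C\big(\mathcal E+S+\mathcal G/\delta_j\big).
\end{equation}

\step{3}{Good steps are descent steps.} Number the $j$-steps $I_1,\dots,I_{N_j}$, and let $\xi_{i-1},\xi_i$ be the values of $X$ at the ends of $I_i$. For $i<N_j$ we have $|\xi_i-\xi_{i-1}|=\delta$. For these $i$, let $y_i$ minimize $\varphi$ on the compact set $X(I_i)$, and put $C_i=\{\varphi\le\varphi(y_i)\}$. Set $y_0=X_\sigma$. In all cases $|y_i-y_{i-1}|\le3\delta$.

Suppose that $I_i$ is good. Taking $y=X_s=y_i$ in \eqref{good} gives $|\xi_i-y_i|\le\kappa\delta$. Also, if $y\in C_i$ and $|y-\xi_{i-1}|\le\delta$, then \eqref{good} gives
\[
\delta\le|\xi_i-y|+|y-\xi_{i-1}|\le(c+1)|\xi_{i-1}-y|+\kappa\delta .
\]
Hence $\dist(\xi_{i-1},C_i)\ge2\kappa\delta$. If $I_{i-1}$ is good as well, it follows that
\[
|y_i-y_{i-1}|\ge\dist(y_{i-1},C_i)\ge\kappa\delta\ge\tfrac\kappa3|y_i-y_{i-1}| .
\]
These inequalities hold for all but at most $2N_j^*+1$ indices $i<N_j$. We apply Theorem~\ref{descent} to $(y_i)$, with constant $\kappa/3$, with $z=0$, and with $e_i=3\delta$ at the exceptional indices and $e_i=0$ elsewhere. This gives
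\[
\delta_jN_j\le C\big(|X_\sigma|+\delta_j(N_j^*+1)\big).
\]
By \eqref{bad},
\begin{equation}\label{ell}
\ell_j\le C_2\big(\mathcal E+S+\mathcal G/\delta_j\big),\qquad j_0\le j\le J,
\end{equation}
where $C_2$ depends neither on $j_0$ nor on $R$.

\step{4}{Conclusion.} Multiplying \eqref{ell} by $\delta_j$ and summing, we find
\[
S\le2C_2\delta_{j_0}(\mathcal E+S)+C_2(J+1)\mathcal G .
\]
Now fix $j_0$ so that $2C_2\delta_{j_0}\le1/2$. As $S$ is finite, $S\le\mathcal E+C\mathcal G\log R$. Then \eqref{ell} with $j=j_0$ yields
\[
\E|X_\tau|\le\E|X_\sigma|+\ell_{j_0}\le C(\mathcal E+\mathcal G\log R).\qedhere
\]
\end{proof}

\end{document}
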